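\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\w}{\omega}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cc}{{}^\frown}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{On $G_\delta$-measurable maps defined on sequential spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{54C08, 54D55, 54H05}
\keywords{Scatteredly continuous map, piecewise continuous map, $G_\delta$-measurable map, sequential space, selective separability}

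\begin{abstract}
A map is {\em piecewise continuous} if it is continuous on each member of a countable closed cover of its domain. Let $X$ be a perfectly paracompact Fr\'echet--Urysohn space or a sequential paracompact $\sigma$-space. We prove that if $X$ is a Souslin-$\F$ set in a hereditarily Baire space, then each $G_\delta$-measurable map from $X$ to a regular space is piecewise continuous. This extends theorems of Jayne--Rogers, Banakh--Bokalo and Medvedev. Among perfectly paracompact hereditarily Baire subspaces of sequential spaces, we characterize those on which $G_\delta$-measurability implies scattered continuity. An example shows that sequentiality cannot be weakened to countable tightness. We also answer a question of Banakh and Bokalo on $F_\sigma$-measurability: positively for countably tight spaces and, under CH, negatively in general.
\end{abstract}

\maketitle

\section{Introduction}

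The subject of this paper is the class of domains on which $G_\delta$-measurability of a map forces its piecewise or scattered continuity. A map $f:X\to Y$ is called
\begin{itemize}
\item {\em scatteredly continuous} if $f|A$ has a continuity point whenever $\emptyset\ne A\subset X$;
\item {\em weakly discontinuous} if each $A\subset X$ has a dense relatively open subset on which $f|A$ is continuous;
\item {\em piecewise continuous} if $X$ is covered by countably many closed sets $C$ with $f|C$ continuous;
\item {\em $G_\delta$-measurable} ({\em $F_\sigma$-measurable}) if preimages of open sets are $G_\delta$-sets ($F_\sigma$-sets).
\end{itemize}

Jayne and Rogers \cite{JR} proved that $G_\delta$-measurable maps from absolute Souslin-$\F$ sets to metric spaces are piecewise continuous. For non-metrizable domains the basic result is \cite[Theorem 8.1]{BB1}. It concerns {\em Preiss--Simon} spaces, in which every point of the closure of a set $A$ is the limit of a sequence of non-empty relatively open subsets of $A$.

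\begin{thm}[Banakh--Bokalo]\label{t:BB}
The scattered continuity, weak discontinuity, piecewise continuity and $G_\delta$-measurability coincide for maps from perfectly paracompact hereditarily Baire Preiss--Simon spaces to regular spaces.
\end{thm}

This theorem has been developed in two directions. In the first, $G_\delta$-sets are replaced by resolvable sets, and no Baire property is needed. This was done by Banakh and Bokalo \cite{BB2} for Preiss--Simon spaces and by Medvedev \cite{M2} for first-countable perfectly paracompact spaces. In the second, the domain is a Souslin set. Extending the work of Ka\v cena, Motto Ros and Semmes \cite{KMS}, Medvedev \cite[Theorem 2]{M1} obtained the following.

\begin{thm}[Medvedev]\label{t:M}
Let a first-countable perfectly paracompact space $X$ be a Souslin-$\F$ set in a regular hereditarily Baire space. A map from $X$ to a regular space is piecewise continuous if and only if it is both $G_\delta$-measurable and $F_\sigma$-measurable.
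\end{thm}

All these results rely on convergent sequences of {\em open sets}. We show that convergent sequences of {\em points} are enough, and that iterated limits can be allowed. In particular, we prove the following theorem, which contains the two preceding ones.

\begin{thm}\label{t:intro}
Let $X$ be a perfectly paracompact Fr\'echet--Urysohn space or a sequential paracompact $\sigma$-space, and let $f$ be a map from $X$ to a regular space.
\begin{enumerate}
\item If $X$ is a Souslin-$\F$ set in a hereditarily Baire space, then $f$ is $G_\delta$-measurable if and only if it is piecewise continuous.
\item If $X$ is hereditarily Baire, then these properties are also equivalent to the scattered continuity and to the weak discontinuity of $f$.
\end{enumerate}
\end{thm}

This is a special case of our main result, Theorem~\ref{t:main}, which combines the results of Sections~\ref{s:sel}--\ref{s:Gd}. There $X$ is any perfectly paracompact subspace of a sequential space with a certain selection property. For hereditarily Baire $X$ this property is also necessary (Theorem~\ref{t:sharp}). The examples of Section~\ref{s:ex} show that Theorem~\ref{t:intro} fails for $\sigma$-spaces of countable tightness and that, under CH, Question 8.3 of \cite{BB1} has a negative answer.

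\subsection{Terminology and notation}
All spaces are assumed to be Hausdorff. A space is {\em crowded} if it is non-empty and has no isolated points, and {\em scattered} if it has no crowded subspace. Dense subsets and non-empty open subsets of a crowded space are crowded, so its scattered subsets are nowhere dense. A space is {\em hereditarily Baire} if its closed subspaces are Baire, and {\em perfectly paracompact} if it is paracompact and its closed sets are $G_\delta$-sets. A {\em $\sigma$-space} is a regular space with a $\sigma$-locally finite network; closed subsets of such a space are $G_\delta$-sets. A {\em Souslin-$\F$ set} in a space $\hat X$ is a set $\bigcup_{\alpha\in\w^\w}\bigcap_{n\in\w}F_{\alpha|n}$, where the sets $F_\sigma$, $\sigma\in\w^{<\w}$, are closed in $\hat X$. We write $|s|$ for the length of $s\in\w^{<\w}$ and $s\cc n$ for the extension of $s$ by $n$.

For a subset $A$ of a space, let $A^{(0)}=A$ and let $A^{(\alpha)}$ be the set of limits of sequences from $\bigcup_{\beta<\alpha}A^{(\beta)}$. Then $[A]=\bigcup_{\alpha<\w_1}A^{(\alpha)}$ is the smallest sequentially closed set containing $A$. The {\em rank} of $p\in[A]$ is the least $\alpha$ with $p\in A^{(\alpha)}$. A space is {\em sequential} if $[A]=\overline A$ for all $A$, and {\em Fr\'echet--Urysohn} if $A^{(1)}=\overline A$ for all $A$. Subspaces of sequential spaces are called {\em subsequential}. They have countable tightness.

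A set $R\subset X$ is {\em resolvable} if there is no non-empty $A\subset X$ in which both $A\cap R$ and $A\setminus R$ are dense. Any such $A$ would be crowded. A map is {\em open-resolvable} if preimages of open sets are resolvable. This property passes to restrictions, and every weakly discontinuous map has it.

As in \cite{BB1}, a map $f:X\to Y$ is {\em weakly $G_\delta$-measurable} if $Y$ has a base $\B$, closed under countable unions, such that $f^{-1}(B)$ is a $G_\delta$-set for each $B\in\B$, and for each open $U\subset Y$ and $y\in U$ there are $V,W\in\B$ with $y\in V\subset Y\setminus W\subset U$. Every $G_\delta$-measurable map to a regular space has this property.

We shall use three facts from \cite[2.3, 4.4, 5.1]{BB1}.
\begin{itemize}
\item[(F1)] If a map $f$ on a countably tight space is not scatteredly continuous, then $f|Z$ has no continuity point for some non-empty countable set $Z$.
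\item[(F2)] Scattered continuity and weak discontinuity coincide for maps to regular spaces.
\item[(F3)] A weakly discontinuous map on a perfectly paracompact space $X$ is piecewise continuous. The converse holds if $X$ is also hereditarily Baire.
\end{itemize}
Applying (F2) and (F3) to characteristic functions, we obtain a fourth.
\begin{itemize}
\item[(F4)] A resolvable subset of a perfectly paracompact space is both an $F_\sigma$-set and a $G_\delta$-set.
\end{itemize}

\section{Some elementary properties of selective and subsequential spaces}\label{s:sel}

The following notion weakens the selective separability of Scheepers \cite{Sch}, in which the selected set is required to be dense.

\begin{dfn}
A countable crowded space $Q$ is {\em selective} if for any dense sets $D_n\subset Q$, $n\in\w$, there are finite sets $F_n\subset D_n$ whose union is not scattered.

A space is {\em hereditarily selective} if all its countable crowded subspaces are selective. It is {\em Baire-selective} if all its countable crowded subspaces with Baire closure are selective.
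\end{dfn}

The last two properties coincide for hereditarily Baire spaces. The first item of the next proposition, together with its proof, is due to Barman and Dow \cite{BD}.

\begin{prop}\label{p:classes}
\begin{enumerate}
\item Fr\'echet--Urysohn spaces are hereditarily selective.
\item A countable crowded space with a countable $\pi$-base is selective.
\item Every $\sigma$-space is Baire-selective.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $D_n$, $n\in\w$, be dense in a countable crowded Fr\'echet--Urysohn space $Q$. Partition $\w$ into infinite sets $N_x$, $x\in Q$. Given $x$, take a sequence $(x_n)_{n\in N_x}$ in $Q\setminus\{x\}$ converging to $x$, and sequences $S_n\subset D_n\setminus\{x\}$ converging to $x_n$. Some sequence in $\bigcup_{n\in N_x}S_n$ converges to $x$. The set $F_n$ of its terms in $S_n$ is finite, since the compact set $S_n\cup\{x_n\}$ omits $x$. The union $\bigcup_{n\in\w}F_n$ is dense in $Q$ and hence crowded.

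2. Choose a point of $D_n$ in the $n$-th member of the $\pi$-base. These points form a dense set.

3. Let $Q$ be a countable crowded set with Baire closure $C$. The space $C$ has a network $\bigcup_k\mathcal N_k$, where each $\mathcal N_k$ is a locally finite family of closed sets. A non-empty open set $V\subset C$ is the union of the closed sets $\bigcup\{N\in\mathcal N_k:N\subset V\}$. One of them has non-empty interior, and by local finiteness so does some $N\in\mathcal N_k$ with $N\subset V$. Thus the non-empty interiors of members of the network form a $\pi$-base of $C$. It is countable because $C$ is separable and each $\mathcal N_k$ is point-finite. Now apply item 2.
\end{proof}

The next lemma is a form of the known fact that sequential spaces are discretely generated \cite{DTTW}.

\begin{lem}\label{l:disc}
Let $X$ be subsequential, $A\subset X$ and $x\in\overline A\setminus A$. There are points $x_n\in A$ and pairwise disjoint open sets $O_n\subset X\setminus\{x\}$, $n\in\w$, such that $x_n\in O_n$ and $x\in\overline{\{x_n:n\in\w\}}$.
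\end{lem}

\begin{proof}
We may assume that $X$ is sequential. We show by induction on the rank that for each $p\in[A]$ and each open $V\ni p$ there is a countable set $B\subset A\cap V$ with $p\in\overline B$ whose points have pairwise disjoint open neighborhoods in $V$. For $p\in A$ take $B=\{p\}$.

Otherwise $p$ is the limit of points $p_n\in V\setminus\{p\}$ of smaller rank. Separate $p_0$ from $p$ by disjoint open subsets of $V$, and repeat this inside the neighborhood of $p$ with a later term, and so on. After passing to a subsequence we get pairwise disjoint open sets $V_n\subset V\setminus\{p\}$ with $p_n\in V_n$. Let $B$ be the union of the sets given by the inductive hypothesis for the pairs $(p_n,V_n)$.

For $p=x$ the resulting neighborhoods omit $x$, and $B$ is infinite since $x\in\overline B\setminus B$.
\end{proof}

By an {\em open tree} in $X$ we mean a family $(x_s,O_s)_{s\in\w^{<\w}}$ such that for each $s$
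\begin{itemize}
\item $O_s$ is an open neighborhood of $x_s$;
\item the sets $O_{s\cc n}$, $n\in\w$, are pairwise disjoint subsets of $O_s\setminus\{x_s\}$;
\item $x_s\in\overline{\{x_{s\cc n}:n\in\w\}}$.
\end{itemize}
Then $x_t\in O_s$ if and only if $t$ extends $s$. So the points $x_s$ are distinct and form a crowded set, and each level $\{x_s:|s|=n\}$ is discrete. In a subsequential space, Lemma~\ref{l:disc} allows us to construct open trees recursively, taking the points $x_{s\cc n}$ from any set $A$ with $x_s\in\overline A\setminus A$.

\section{Scatteredly continuous and open-resolvable maps}\label{s:res}

In this section we determine the Tychonoff subsequential spaces on which all open-resolvable maps are scatteredly continuous. We first consider maps to the Cantor set $K=2^\w$.

A point $y\in K$ is an {\em essential value} of $f:Z\to K$ at $x\in Z$ if $x\in\overline{\Int f^{-1}(W)}$ for every neighborhood $W$ of $y$. The following lemma is a variant of \cite[Lemma 7.2(1,2)]{BB1}.

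\begin{lem}\label{l:ess}
Let $f:Z\to K$ be an open-resolvable map without continuity points. There are a dense set $D\subset Z$ and a map $g:D\to K$ such that, for each $x\in D$, the point $g(x)$ is an essential value of $f|D$ at $x$ and $g(x)\ne f(x)$.
\end{lem}

\begin{proof}
For clopen $W\subset K$ put $W^*=\overline{\Int f^{-1}(W)}$. If $W$ is the disjoint union of clopen sets $W_0$ and $W_1$, then $W^*=W_0^*\cup W_1^*$, because $f^{-1}(W_0)$ is resolvable. Repeated splitting shows that if $x\in W^*$, then $W$ contains an essential value at $x$.

Let $D$ be the set of points $x$ at which $f$ has an essential value $g(x)\ne f(x)$. Take any point $x$ of an open set $O\subset Z$. There is a clopen $W\ni f(x)$ with $x\in\overline{f^{-1}(K\setminus W)}$. If $x\in(K\setminus W)^*$, then $x\in D$. If not, then the neighborhood $O\setminus(K\setminus W)^*$ of $x$ lies in $W^*$ and contains a point $x'$ with $f(x')\notin W$. In this case $x'\in D$.

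Thus $D$ is dense. Its trace on each open set is dense in that set, so the values $g(x)$ remain essential for $f|D$.
\end{proof}

The next lemma is the key step. It needs no selection property.

\begin{lem}\label{l:key}
Every open-resolvable map $f:Z\to K$ with finite fibers, defined on a non-empty subsequential space, has a continuity point.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{l:ess} we may assume that $f$ has an essential value $g(x)\ne f(x)$ at every $x\in Z$. Let $S\supset Z$ be a sequential space and put
$$\Gamma=\{(x,f(x),g(x)):x\in Z\}\subset S\times K\times K.$$
For a point $p=(x,u,v)$ of this product, write $\pi(p)=x$ and $\val(p)=\{u,v\}$.

\smallskip
{\em Claim. If $c\in Z$ and $W\subset K\setminus\{f(c)\}$ is a clopen neighborhood of $g(c)$, then there is $q\in[\Gamma]\setminus\Gamma$ with $\pi(q)=c$ and $\val(q)\subset W$.}
\smallskip

Let $A=\Int_Zf^{-1}(W)$ and $\Gamma_A=\Gamma\cap\pi^{-1}(A)$. Essential values at points of $A$ lie in $W$, so $[\Gamma_A]\subset S\times W\times W$. Since $K\times K$ is sequentially compact, the set $\pi([\Gamma_A])$ is sequentially closed, hence closed, in $S$. It contains $A$, and therefore contains $c$. A point $q\in[\Gamma_A]$ with $\pi(q)=c$ is not in $\Gamma$, because $f(c)\notin W$. This proves the Claim.

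\smallskip
For each $p\in[\Gamma]\setminus\Gamma$ fix a sequence $(p_n)$ converging to $p$ and consisting of points of $[\Gamma]$ of smaller rank. In $\w$ steps we build disjoint sets $Q^0,Q^1\subset Z$, clopen sets $W_c\ni f(c)$ for $c\in Q^0\cup Q^1$, and a set of pairs $(p,i)\in([\Gamma]\setminus\Gamma)\times\{0,1\}$ called {\em requests}. After each step only finitely many objects have been chosen, and
\begin{itemize}
\item[(a)] the sets $W_c$ are pairwise disjoint;
\item[(b)] $\val(p)\cap W_c=\emptyset$ for every request $(p,i)$ and every chosen point $c$.
\end{itemize}
We start with $Q^0=Q^1=\emptyset$ and one request $(p,0)$, where $p$ is any point of $[\Gamma]\setminus\Gamma$. Each step treats one request. Keeping the requests in a cyclic queue, we ensure that each is treated infinitely often.

Suppose that step $k$ treats $(p,i)$. Let $H$ be the union of the sets $W_c$ chosen so far, and let $E$ be the union of the sets $\val(q)$ over the current requests $(q,j)$. Then $H$ is clopen and $E$ is finite. By (b), $\val(p_n)\cap H=\emptyset$ for all large $n$. As $f$ has finite fibers, only finitely many points of $\Gamma$ have their second coordinate in $E$. None of them is $p$, so $p_n$ differs from all of them for large $n$. Fix $n\ge k$ with both properties.

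If $p_n\notin\Gamma$, add the request $(p_n,i)$.

Otherwise $p_n=(c,f(c),g(c))$, where $f(c)\notin H\cup E$ and $g(c)\notin H$. In particular, $c$ has not been chosen before. Take a clopen $W\ni g(c)$ disjoint from $H\cup\{f(c)\}$, and let $q$ be given by the Claim. Take a clopen $W_c\ni f(c)$ disjoint from $H\cup E\cup W$. Add $c$ to $Q^i$ and add the request $(q,1-i)$. In both cases (a) and (b) are preserved.

When the construction is complete, each request $(p,i)$ has the following property: for infinitely many $n$, either $(p_n,i)$ is a request or $\pi(p_n)\in Q^i$. By induction on the rank, $\pi(p)$ lies in the closure of $Q^i$ in $S$. Hence $Q^0\ne\emptyset$, and every $c\in Q^i$ lies in the closure of $Q^{1-i}$. So $Q^0$ and $Q^1$ are both dense in $Q=Q^0\cup Q^1$. By (a), the open set $U=\bigcup_{c\in Q^0}W_c$ satisfies $Q\cap f^{-1}(U)=Q^0$. Thus $f^{-1}(U)$ is not resolvable, a contradiction.
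\end{proof}

We can now extend the theorem of \cite{BB2} on open-resolvable maps. (That theorem assumes the Preiss--Simon property but no separation axiom on the domain.)

\begin{thm}\label{t:res}
Every open-resolvable map $f:X\to Y$ from a hereditarily selective subsequential space to a regular space is scatteredly continuous.
\end{thm}

\begin{proof}
Otherwise (F1) gives a non-empty countable set $Z\subset X$ such that $f|Z$ has no continuity point. The countable regular space $f(Z)$ is zero-dimensional. For each $x\in Z$ choose a clopen subset of $f(Z)$ which contains $f(x)$ and whose preimage is not a neighborhood of $x$ in $Z$. The characteristic functions of these sets define a continuous map $f(Z)\to K$. Its composition with $f|Z$ is open-resolvable and has no continuity point. So we may assume that $f:Z\to K$. By Lemma~\ref{l:ess} we may also assume that $f$ has an essential value $g(x)\ne f(x)$ at each $x\in Z$.

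Construct an open tree $(x_s,O_s)$ in $Z$ as follows. Given $(x_s,O_s)$, take a clopen neighborhood $W_s$ of $g(x_s)$ omitting $f(x_s)$. Apply Lemma~\ref{l:disc} to $O_s\cap\Int f^{-1}(W_s)$, choosing the sets $O_{s\cc n}$ inside this open set.

Let $Q=\{x_s:s\in\w^{<\w}\}$. Then $f$ maps $(Q\cap O_s)\setminus\{x_s\}$ into the closed set $W_s$, which omits $f(x_s)$. Consequently, the restriction of $f$ to {\em any} crowded subset of $Q$ has no continuity point. In particular, the fibers of $f|Q$ are scattered and hence nowhere dense in $Q$.

Write $f(Q)=\{v_n:n\in\w\}$. The sets $D_n=Q\setminus f^{-1}(\{v_0,\dots,v_n\})$ are dense in $Q$. Since $Q$ is selective, there are finite sets $F_n\subset D_n$ whose union contains a crowded set $Q'$. The fiber $Q'\cap f^{-1}(v_m)$ lies in the finite set $\bigcup_{n<m}F_n$. By Lemma~\ref{l:key}, $f|Q'$ has a continuity point, a contradiction.
\end{proof}

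The selection property cannot be weakened.

\begin{thm}\label{t:conv}
If a Tychonoff subsequential space $X$ is not hereditarily selective, then some open-resolvable function $f:X\to\IR$ is not scatteredly continuous.
\end{thm}

\begin{proof}
Take a countable crowded set $Z\subset X$ and dense sets $D_k\subset Z$ such that $\bigcup_kF_k$ is scattered for any finite sets $F_k\subset D_k$. Fix a bijection $e:\w^{<\w}\to\w$.

We construct an open tree $(x_s,O_s)$ in $X$ with all $x_s\in Z$. Given $(x_s,O_s)$, choose a continuous function $\varphi_s:X\to[0,1]$ that vanishes outside $O_s$ and equals $1$ on an open neighborhood $V$ of $x_s$. Apply Lemma~\ref{l:disc} to $(D_{e(s)}\cap V)\setminus\{x_s\}$ to get $x_{s\cc n}\in D_{e(s)}$ and $O_{s\cc n}\subset V$.

The function $h=\sum_s2^{-e(s)}\varphi_s$ is continuous. Since $\varphi_s(x_t)$ equals $1$ if $t$ extends $s$ and $0$ otherwise,
$$h(x_{s\cc n})=h(x_s)+2^{-e(s\cc n)}.$$
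Let $Q=\{x_t:t\ne\emptyset\}$. Define $f(x_{s\cc n})=h(x_s)$ on $Q$ and $f=h$ on $X\setminus Q$. For each $\varepsilon>0$ the set $\{x:|f(x)-h(x)|>\varepsilon\}$ is finite. Therefore
\begin{itemize}
\item[$(*)$] if $U\subset\IR$ is open and $h(x)\in U$, then $f(V\setminus\{x\})\subset U$ for some open $V\ni x$.
\end{itemize}
As $Q$ is crowded and $f\ne h$ at each point of $Q$, the restriction $f|Q$ has no continuity point.

Suppose that $U\subset\IR$ is open and that both $E=A\cap f^{-1}(U)$ and $A\setminus E$ are dense in a non-empty set $A$. Then $A$ and $E$ are crowded. By $(*)$ and the density of $A\setminus E$, the set $h(A)$ misses $U$. So $E$ consists of points $x_{s\cc n}$ with $h(x_s)\in U$ and $h(x_{s\cc n})\notin U$. For fixed $s$ there are only finitely many such $n$, since $h(x_{s\cc n})\to h(x_s)$. Hence $E=\bigcup_kF_k$ with finite $F_k\subset D_k$, and $E$ is scattered. This contradiction shows that $f$ is open-resolvable.
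\end{proof}

\begin{ex}
The Arhangel'skii--Franklin space $S_\w$ \cite{AF} is the set $\w^{<\w}$ in which $U$ is open if for each $s\in U$ all but finitely many $s\cc n$ belong to $U$. It is zero-dimensional, crowded and sequential. The sets $D_n=\{s:|s|\ge n\}$ are dense. If $F_n\subset D_n$ are finite, then $\bigcup_nF_n$ meets each level in a finite set and so is closed and discrete. Thus $S_\w$ is not selective. It follows that the theorem of \cite{BB2} extends to Fr\'echet--Urysohn spaces but not to sequential ones.
\end{ex}

\section{Piecewise continuous and $G_\delta$-measurable maps}\label{s:Gd}

In this section $f:X\to Y$ is a weakly $G_\delta$-measurable map to a regular space, and $\B$ is a base witnessing this. The first lemma adapts the argument of \cite[Lemma 7.2(3)]{BB1}.

\begin{lem}\label{l:baire}
Let $Q\subset X$ be a non-empty countable set with Baire closure, and let $U\subset Y$ be open. Then $Q\cap f^{-1}(U)$ and $Q\setminus f^{-1}(U)$ are not both dense in $Q$.
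\end{lem}

\begin{proof}
Suppose they are, and let $C=\overline Q$. For $x\in Q\cap f^{-1}(U)$ choose $V_x,W_x\in\B$ with $f(x)\in V_x\subset Y\setminus W_x\subset U$. The $F_\sigma$-set $C\setminus f^{-1}(W_x)$ misses the dense set $Q\setminus f^{-1}(U)$, so it is meager in $C$. Hence $C\cap f^{-1}(\bigcup_xV_x)$ is meager in $C$. But $\bigcup_xV_x\in\B$, so this set is also a dense $G_\delta$-set in the Baire space $C$, which is impossible.
\end{proof}

\begin{prop}\label{p:tight}
If $X$ is hereditarily Baire and countably tight, then $f$ is open-resolvable.
\end{prop}

\begin{proof}
Let $U\subset Y$ be open and $R=f^{-1}(U)$. Suppose that $A\cap R$ and $A\setminus R$ are dense in a non-empty set $A$. By countable tightness there are non-empty countable sets $Q_0\subset Q_1\subset\dots\subset A$ with $Q_k\subset\overline{Q_{k+1}\cap R}\cap\overline{Q_{k+1}\setminus R}$. Their union contradicts Lemma~\ref{l:baire}.
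\end{proof}

To treat Souslin sets, consider the $\sigma$-ideal $\I$ generated by the closed sets $C\subset X$ such that $f|C$ is continuous. Call $(x,A,U)$ a {\em singular triple} if $A\subset X$, $f(x)\in U\in\B$, and $(V\cap A)\setminus f^{-1}(U)\notin\I$ for every neighborhood $V$ of $x$. In this case $x\in\overline A$, and the triple remains singular if $A$ is enlarged. The next lemma is essentially \cite[Lemma 3]{KMS} and \cite[Lemmas 1, 2]{M1}. We include the proof because our measurability assumption is different.

\begin{lem}\label{l:sing}
If $X$ is perfectly paracompact, then each subset $A\notin\I$ of $X$ is the middle term of a singular triple.
\end{lem}

\begin{proof}
Let $G$ be the union of all open sets $V$ with $V\cap A\in\I$. Write $G=\bigcup_kG_k$ with $G_k$ closed. Each $G_k$ has a locally finite closed cover $\F_k$ such that $F\cap A\in\I$ for all $F\in\F_k$. Cover $F\cap A$ by closed sets $C_{F,m}\subset F$, $m\in\w$, on which $f$ is continuous. For all $k$ and $m$, the set $\bigcup_{F\in\F_k}C_{F,m}$ is closed and $f$ is continuous on it. Hence $A\cap G\in\I$.

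Suppose that there is no singular triple $(x,A,U)$. Given $x\notin G$ and $U\in\B$ containing $f(x)$, choose an open $V\ni x$ with $(V\cap A)\setminus f^{-1}(U)\in\I$. We claim that $f(V\setminus G)\subset\overline U$. Indeed, let $x'\in V$ and $f(x')\notin\overline U$. Choose $U'\in\B$ containing $f(x')$ and disjoint from $U$, and an open $V'\ni x'$ with $(V'\cap A)\setminus f^{-1}(U')\in\I$. Then $V\cap V'\cap A\in\I$, so $x'\in G$.

As $Y$ is regular, the restriction of $f$ to the closed set $X\setminus G$ is continuous. Thus $A\in\I$, a contradiction.
\end{proof}

The idea of growing a tree of points along a Souslin scheme comes from \cite{Sol}, \cite{KMS} and \cite{M1}. Without first countability we cannot keep the closure of the tree inside $X$. We shall see that it is enough to keep a comeager part of it there.

\begin{thm}\label{t:JR}
Let a perfectly paracompact Baire-selective subsequential space $X$ be a Souslin-$\F$ set in a hereditarily Baire space $\hat X$. Then every weakly $G_\delta$-measurable map $f$ from $X$ to a regular space is piecewise continuous.
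\end{thm}

\begin{proof}
Write $X=\bigcup_{\alpha\in\w^\w}\bigcap_nF_{\alpha|n}$ with all $F_\sigma$ closed in $\hat X$. For $\sigma\in\w^{<\w}$ put $X_\sigma=\bigcup_{\alpha\supset\sigma}\bigcap_nF_{\alpha|n}$. Then $X_\emptyset=X$ and $X_\sigma=\bigcup_kX_{\sigma\cc k}\subset F_\sigma$. Bars will denote closures in $X$.

Suppose that $X\notin\I$. We construct an open tree $(x_s,O_s)$ in $X$, singular triples $(x_s,A_s,U_s)$ and sequences $\sigma(s)\in\w^{|s|}$ such that for all $s$ and $n$
\begin{itemize}
\item[(a)] $A_{s\cc n}\subset A_s\subset X_{\sigma(s)}$, and $\sigma(s\cc n)$ extends $\sigma(s)$;
\item[(b)] $f(x_{s\cc n})\notin U_s$.
\end{itemize}
Start with $O_\emptyset=A_\emptyset=X$ and a triple given by Lemma~\ref{l:sing}.

Assume that the objects with index $s$ are chosen. Write $X\setminus f^{-1}(U_s)=\bigcup_mC_m$ with $C_m$ closed, and put $A^{m,k}=A_s\cap C_m\cap X_{\sigma(s)\cc k}$. Let $M$ be the set of all $x$ such that $(x,A^{m,k},U)$ is singular for some $m$, $k$ and $U$. Then $M\subset\bigcup_mC_m$, so $x_s\notin M$. For each neighborhood $V$ of $x_s$ we have $(V\cap A_s)\setminus f^{-1}(U_s)\notin\I$, and hence $V\cap A^{m,k}\notin\I$ for some $m,k$. By Lemma~\ref{l:sing}, $\overline V$ meets $M$. Since $X$ is regular, $x_s\in\overline M$.

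Use Lemma~\ref{l:disc} to choose the points $x_{s\cc n}\in M\cap O_s$ and the sets $O_{s\cc n}$. For each $n$ take a singular triple $(x_{s\cc n},A^{m,k},U)$ and put $A_{s\cc n}=A^{m,k}$, $U_{s\cc n}=U$ and $\sigma(s\cc n)=\sigma(s)\cc k$. This completes the construction.

Let $Q=\{x_s:s\in\w^{<\w}\}$. By (b), $f|Q$ has no continuity point. By (a), $x_t\in\overline{A_t}\subset F_{\sigma(s)}$ whenever $t$ extends $s$. Thus $Q\cap O_s\subset F_{\sigma(s)}$.

We claim that {\em every crowded set $Q'\subset Q$ has Baire closure in $X$}. Let $C$ be the closure of $Q'$ in $\hat X$. Choose relatively open sets $V_s\subset C$ with $V_s\cap Q'=O_s\cap Q'$ and $V_{s\cc n}\subset V_s$. Since $Q'$ is dense in $C$, we have $V_s\subset F_{\sigma(s)}$, and for each $n$ the sets $V_s$ with $|s|=n$ are pairwise disjoint. Their union is dense in $C$, because it contains all of $Q'$ except the points of $n$ discrete levels, which are nowhere dense in $Q'$. Hence
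$$G=\bigcap_{n\in\w}\bigcup_{|s|=n}V_s$$
is a dense $G_\delta$-set in the Baire space $C$. Each point of $G$ lies in $\bigcap_nV_{\beta|n}\subset\bigcap_nF_{\sigma(\beta|n)}\subset X$ for some $\beta\in\w^\w$. So $\overline{Q'}=C\cap X$ has the dense Baire subspace $G$, and the claim follows.

By the claim and the Baire-selectivity of $X$, the space $Q$ is hereditarily selective. By the claim and Lemma~\ref{l:baire}, the map $f|Q$ is open-resolvable. Now Theorem~\ref{t:res} gives a continuity point of $f|Q$, a contradiction.
\end{proof}

\section{The characterization theorems}

We now collect the preceding results.

\begin{thm}\label{t:main}
Let a perfectly paracompact Baire-selective subsequential space $X$ be a Souslin-$\F$ set in a hereditarily Baire space. For a map $f$ from $X$ to a regular space $Y$, the following are equivalent:
\begin{enumerate}
\item $f$ is piecewise continuous;
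\item $f$ is $G_\delta$-measurable;
\item $f$ is weakly $G_\delta$-measurable.
\end{enumerate}
If $X$ itself is hereditarily Baire, one can add:
\begin{enumerate}
\item[(4)] $f$ is scatteredly continuous;
\item[(5)] $f$ is weakly discontinuous;
\item[(6)] $f$ is open-resolvable.
\end{enumerate}
\end{thm}

\begin{proof}
Under (1), preimages of closed sets are $F_\sigma$-sets, which gives (2). The implication $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(1)$ is Theorem~\ref{t:JR}. If $X$ is hereditarily Baire, then it is hereditarily selective. So $(6)\Rightarrow(4)$ by Theorem~\ref{t:res}. Finally, $(4)\Rightarrow(5)\Leftrightarrow(1)$ by (F2) and (F3), and $(5)\Rightarrow(6)$ always holds.
\end{proof}

Theorem~\ref{t:intro} follows by Proposition~\ref{p:classes}, since every space is a Souslin-$\F$ set in itself. The remaining clause of \cite[Theorem 8.1]{BB1}, on the stable first Baire class, does not involve the Preiss--Simon property and needs no change.

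For hereditarily Baire subsequential spaces, our hypothesis is exactly the right one.

\begin{thm}\label{t:sharp}
For a perfectly paracompact hereditarily Baire subsequential space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is hereditarily selective;
\item each $G_\delta$-measurable map from $X$ to a regular space is scatteredly continuous;
\item each $G_\delta$-measurable function $X\to\IR$ is scatteredly continuous.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{t:main} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. If (1) fails, then the function of Theorem~\ref{t:conv} is $G_\delta$-measurable by (F4), so (3) fails.
\end{proof}

A regular space is {\em analytic} if it is a continuous image of $\w^\w$. Such a space has a countable network, so it is a paracompact $\sigma$-space of countable tightness.

\begin{cor}\label{c:an}
Every $G_\delta$-measurable map from a subsequential analytic space to a regular space is piecewise continuous.
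\end{cor}

\begin{proof}
Let $\varphi:\w^\w\to X$ be a continuous surjection, and let $F_\sigma$ be the closure of $\{\varphi(\alpha):\alpha\supset\sigma\}$ in the compact space $\beta X$. Then $\bigcap_nF_{\alpha|n}=\{\varphi(\alpha)\}$, so $X$ is a Souslin-$\F$ set in $\beta X$. Apply Proposition~\ref{p:classes}(3) and Theorem~\ref{t:main}.
\end{proof}

Question 8.3 of \cite{BB1} asks whether every $G_\delta$-measurable map from a perfectly paracompact hereditarily Baire space to a regular space is $F_\sigma$-measurable. Proposition~\ref{p:tight} and (F4) give the following answer.

\begin{cor}\label{c:Fs}
Every weakly $G_\delta$-measurable map from a perfectly paracompact hereditarily Baire space of countable tightness to a regular space is $F_\sigma$-measurable.
\end{cor}

\section{Examples}\label{s:ex}

The first example is covered by Theorem~\ref{t:intro}, but it cannot be decomposed into countably many closed pieces covered by Theorem~\ref{t:BB} or Theorem~\ref{t:M}.

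\begin{ex}
There is a hereditarily Baire sequential analytic space that is not a countable union of closed Fr\'echet--Urysohn subspaces.
\end{ex}

\begin{proof}
For each $q\in\IQ$ fix irrationals $a_{q,n}\to q$. Let $X$ be the real line with the base consisting of the open intervals and the sets $\{q\}\cup\bigcup_{n\ge m}J_n$, where $q\in\IQ$, $m\in\w$ and $J_n$ is an open interval containing $a_{q,n}$. Irrational points keep their usual neighborhoods. Each neighborhood of a point contains a Euclidean closed one, so $X$ is regular. It is analytic, being the union of the irrationals and a countable set.

If $q\in\IQ$ is a non-isolated point of a closed set $C$, then $C$ contains infinitely many $a_{q,n}$, and these converge to $q$ in $X$. It follows that $X$ is sequential. It also follows that each crowded relatively open set $V\subset C$ has the dense completely metrizable subspace $V\setminus\IQ$. Hence $C$ is Baire.

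Each $q\in\IQ$ lies in the closure of $X\setminus(\{q\}\cup\{a_{q,n}:n\in\w\})$ but is not the limit of a sequence from this set. So no non-empty open subspace of $X$ is Fr\'echet--Urysohn, and the Baire property finishes the proof.
\end{proof}

The other two examples live in the set $T=\w^{<\w}\cup\w^\w$. Its finite elements are called {\em nodes} and its infinite elements {\em branches}. The {\em cone} $T_s$ is the set of all elements of $T$ extending the node $s$.

The next example shows that countable tightness cannot replace subsequentiality in Theorem~\ref{t:main} or Corollary~\ref{c:an}. In particular, the Preiss--Simon property cannot simply be deleted from Theorem~\ref{t:BB}.

\begin{ex}
There are a hereditarily Baire, hereditarily selective analytic space $X$ and a $G_\delta$-measurable function $f:X\to\IR$ that is neither scatteredly continuous nor piecewise continuous.
\end{ex}

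\begin{proof}
Choose non-degenerate compact intervals $I_s\subset\IR$ with centers $c_s$, $s\in\w^{<\w}$, so that $I_{s\cc n}\subset I_s$, $|I_{s\cc n}|\le2^{-n-1}|I_s|$, and the points $c_{s\cc n}$, $n\in\w$, are distinct and dense in $I_s$. Let $X$ be the set $T$ with the base consisting of the sets
$$\{s\}\cup\bigcup_{n\in F}T_{s\cc n},\quad\text{where $\{c_{s\cc n}:n\notin F\}$ is nowhere dense in $\IR$.}$$
These sets are clopen and include the cones, which separate points. So $X$ is regular. The branches form a copy of $\w^\w$, so $X$ is analytic.

Every neighborhood of a non-isolated point $p$ of a set $A$ contains a cone $T_t$ meeting $A$. Moreover, $t$ can be chosen to properly extend any given finite initial segment of $p$. Thus crowded subspaces have countable $\pi$-bases, and $X$ is hereditarily selective.

Let $C\subset X$ be closed, let $U_k$ be dense open subsets of $C$, and let $V$ be a non-empty open subset of $C$. An isolated point of $V$ lies in every $U_k$. If $V$ has no isolated point, we can choose nodes $t_0\subsetneq t_1\subsetneq\cdots$ with $\emptyset\ne C\cap T_{t_k}\subset V\cap U_k$. The branch $\bigcup_kt_k$ belongs to $\overline C=C$ and hence to $V\cap\bigcap_kU_k$. So $X$ is hereditarily Baire.

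Put $f(s)=c_s$ for a node $s$. For a branch $\beta$, let $f(\beta)$ be the unique point of $\bigcap_kI_{\beta|k}$. Then $f(T_s)\subset I_s$, so $f$ is continuous at all branches. The values of $f$ on the nodes of any neighborhood of $s$ are dense in $I_s$. Hence $f|\w^{<\w}$ has no continuity point, and by (F3) $f$ is not piecewise continuous.

By (F4), it remains to show that $f$ is open-resolvable. Suppose that $U\subset\IR$ is open and that $A\cap f^{-1}(U)$ and $A\setminus f^{-1}(U)$ are both dense in a non-empty set $A$. Then $f|A$ is not continuous, so $A$ contains a node $s$. Let $M=\{n:A\cap T_{s\cc n}\ne\emptyset\}$. For $n\in M$ the interval $I_{s\cc n}$ meets both $U$ and its complement, so it meets the nowhere dense boundary $\partial U$. As $|I_{s\cc n}|\to0$, all accumulation points of $\{c_{s\cc n}:n\in M\}$ lie in $\partial U$. Therefore this set is nowhere dense, and $s$ is isolated in $A$. This is impossible, since $A$ is crowded.
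\end{proof}

Finally, we show that countable tightness is consistently needed in Corollary~\ref{c:Fs}. We use the method of Lusin subspaces (see \cite{DTW}) and the {\em Kunen line} $\IR_K$ of Juh\'asz, Kunen and Rudin \cite{JKR}. Under CH, this is the real line with a finer locally compact, locally countable topology in which the closure of each set differs from its Euclidean closure by a countable set. So compact subsets of $\IR_K$ are countable, and each open subset is the union of a Euclidean open set and a countable set.

\begin{ex}\label{e:CH}
Under CH there is a $G_\delta$-measurable map from a perfectly paracompact hereditarily Baire space to a compact space that is not $F_\sigma$-measurable.
\end{ex}

\begin{proof}
Fix a free ultrafilter $\U$ on $\w$. A {\em $\U$-tree with stem $s$} is a set $S\ni s$ of nodes extending $s$ that is closed under initial segments of length $\ge|s|$ and satisfies $\{n:t\cc n\in S\}\in\U$ for all $t\in S$. Let $\langle S\rangle$ consist of $S$ and the branches $\beta$ with $\beta|k\in S$ for all $k\ge|s|$. The sets $\langle S\rangle$ form a clopen base of a Hausdorff topology on $T$. The countable set $N$ of nodes is dense in it. We need two properties of this topology.

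(i) {\em Countable sets of branches are closed, and hence discrete.} Let $p\notin\{\beta_i:i\in\w\}$. Choose $k_i>i$ so that $\beta_i|k_i$ is not an initial segment of $p$. Deleting the cones $T_{\beta_i|k_i}$ from $N$ leaves a $\U$-tree $S$. The set $\langle S\rangle$ contains $p$ and no $\beta_i$.

(ii) {\em Every crowded set $A\subset N$ is somewhere dense.} Let $s\in N\cap\overline A$, and suppose that $\{n:s\cc n\notin\overline A\}\in\U$. Joining to $s$ a $\U$-tree with stem $s\cc n$ that misses $A$, for each such $n$, we get a neighborhood of $s$ missing $A\setminus\{s\}$. This is impossible as $A$ is crowded. So $\{n:s\cc n\in\overline A\}\in\U$ for all $s\in N\cap\overline A$. Hence $\overline A$ contains a $\U$-tree $S$, and therefore contains $\langle S\rangle$.

By CH, list the $\U$-trees as $(S_\alpha)_{\alpha<\w_1}$, each uncountably often. List the dense countable unions of basic sets as $(G_\alpha)_{\alpha<\w_1}$. Every dense open set contains some $G_\alpha$. A decreasing sequence of basic sets with stems of increasing length has a common branch, so we can choose branches $\beta_\alpha\in\langle S_\alpha\rangle\cap\bigcap_{\gamma\le\alpha}G_\gamma$. Put $L=\{\beta_\alpha:\alpha<\w_1\}$ and $X=N\cup L$.

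By construction, $X$ is Baire, $L$ is dense in $X$, and nowhere dense subsets of $X$ are countable. Any family of open subsets of $X$ has a countable subfamily covering the same nodes, and this subfamily covers all but a nowhere dense part of the union. So $X$ is hereditarily Lindel\"of. Being regular, it is perfectly paracompact.

Nowhere dense subsets of $X$ are scattered. Indeed, if $A$ is nowhere dense and crowded, then $A\cap L$ is discrete by (i). So $A\cap N$ is dense in $A$ and crowded, contrary to (ii). Consequently, a non-empty relatively open subset of a closed set $C\subset X$ either meets $\Int C$ or has an isolated point. In both cases it is non-meager in $C$. Thus $X$ is hereditarily Baire.

Let $Y=\IR_K\cup\{\infty\}$ be the one-point compactification of the Kunen line, and let $j:\w^\w\to\IR$ be a Euclidean embedding. Define $f=j$ on $L$ and $f=\infty$ on $N$. Let $W\subset Y$ be open. If $\infty\in W$, then $f^{-1}(W)$ has countable complement, so it is a $G_\delta$-set. Otherwise $f^{-1}(W)$ is the union of a relatively open subset of the $G_\delta$-set $L$ and a countable subset of $L$, which is closed by (i). Again it is a $G_\delta$-set.

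However, $f^{-1}(\IR_K)=L$ is not an $F_\sigma$-set. Otherwise $L$ and $N$ would be disjoint dense $G_\delta$-sets in the Baire space $X$.
\end{proof}

Two problems remain open. By Theorem~\ref{t:sharp}, the first is equivalent to asking whether Theorem~\ref{t:BB} holds with ``sequential'' in place of ``Preiss--Simon'' and no further hypothesis.

\begin{question}
Is every perfectly paracompact hereditarily Baire sequential space hereditarily selective?
\end{question}

\begin{question}
Can a map as in Example~\ref{e:CH} be constructed in ZFC?
\end{question}

\begin{thebibliography}{99}

\bibitem{AF} A.V.~Arhangel'skii, S.P.~Franklin, {\em Ordinal invariants for topological spaces}, Michigan Math. J. {\bf 15} (1968), 313--320.

\bibitem{BB1} T.~Banakh, B.~Bokalo, {\em On scatteredly continuous maps between topological spaces}, Topology Appl. {\bf 157} (2010), 108--122; arXiv:0801.2131.

\bibitem{BB2} T.~Banakh, B.~Bokalo, {\em Weakly discontinuous and resolvable functions between topological spaces}, Hacet. J. Math. Stat. {\bf 46} (2017); arXiv:1604.07522.

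\bibitem{BD} D.~Barman, A.~Dow, {\em Selective separability and $SS^+$}, Topology Proc. {\bf 37} (2011), 181--204.

\bibitem{DTW} E.K.~van Douwen, F.D.~Tall, W.A.R.~Weiss, {\em Nonmetrizable hereditarily Lindel\"of spaces with point-countable bases from CH}, Proc. Amer. Math. Soc. {\bf 64} (1977), 139--145.

\bibitem{DTTW} A.~Dow, M.G.~Tkachenko, V.V.~Tkachuk, R.G.~Wilson, {\em Topologies generated by discrete subspaces}, Glas. Mat. Ser. III {\bf 37} (2002), 187--210.

\bibitem{JR} J.E.~Jayne, C.A.~Rogers, {\em First level Borel functions and isomorphisms}, J. Math. Pures Appl. {\bf 61} (1982), 177--205.

\bibitem{JKR} I.~Juh\'asz, K.~Kunen, M.E.~Rudin, {\em Two more hereditarily separable non-Lindel\"of spaces}, Canad. J. Math. {\bf 28} (1976), 998--1005.

\bibitem{KMS} M.~Ka\v cena, L.~Motto Ros, B.~Semmes, {\em Some observations on ``A new proof of a theorem of Jayne and Rogers''}, Real Anal. Exchange {\bf 38} (2012/13), 121--132; arXiv:1112.0350.

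\bibitem{M1} S.V.~Medvedev, {\em On the Jayne--Rogers theorem}, arXiv:1706.03624.

\bibitem{M2} S.V.~Medvedev, {\em On piecewise continuous mappings of paracompact spaces}, Sib. \`Elektron. Mat. Izv. {\bf 15} (2018), 214--222.

\bibitem{Sch} M.~Scheepers, {\em Combinatorics of open covers VI: Selectors for sequences of dense sets}, Quaest. Math. {\bf 22} (1999), 109--130.

\bibitem{Sol} S.~Solecki, {\em Covering analytic sets by families of closed sets}, J. Symbolic Logic {\bf 59} (1994), 1022--1031.

\end{thebibliography}

\end{document}
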